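\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\title{A solid-on-solid model of film growth with repulsion:\\ exact growth exponent and freezing of the surface profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malarz and Maksymowicz supplemented random deposition with a thermal relaxation step governed by a lateral bond energy $J$, a step-edge energy $S$ and a diffusion barrier $V$. Their simulations gave the growth exponent $\beta=1$ for $J\to+\infty$. For one-step relaxation with $S=0$ we prove that $\beta=1$ for every $J>0$, every finite barrier and every dimension. The surface width is of order $\sqrt t+\min(J,1)\,t$, uniformly in $J$ and in the substrate size, the infinite substrate included. We also show that the profile freezes. The order of two adjacent columns changes only finitely often, each column acquires its own speed from a finite list, and the surface does not coarsen. These results extend to a range of $S$, and to longer diffusion ranges when the coupling is weak or the barrier is high. On finite substrates, one-step relaxation leads to freezing whenever $J+S>0$, and this threshold is sharp at weak coupling.
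\end{abstract}

\section{Introduction}

The roughness of a deposited film depends on how atoms move just after they land. Solid-on-solid (SOS) models with limited mobility describe this by a local rule, such as moving to the lowest nearby site \cite{family} or to the most strongly bound one \cite{wv}. Their asymptotic behavior is hard to infer from simulations. The Wolf--Villain model, for example, passes through several crossovers \cite{sk} and forms mounds in $2+1$ dimensions \cite{dpt}.

Malarz and Maksymowicz \cite{mm} studied a rule with Boltzmann weights and a bond energy $J$ of either sign. They found numerically $\beta\approx0.22$, $1/2$ and $1$ for $J\to-\infty$, $0$ and $+\infty$, and suggested that the exponent is roughly decided by the sign of $J$. Unstable growth has also been seen in simulations of related models \cite{kls,nb}. An uphill current alone does not explain $\beta=1$: for standard continuum models of mound formation, Rost and Krug \cite{rk} obtained $\beta\le1/2$, together with coarsening.

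The closest rigorous work known to us concerns the one-dimensional Gates--Westcott model, where the growth rate of a column is set by its number of higher neighbors \cite{gw,ams}. When peaks grow faster than holes, Ezanno \cite{ez} proved that all columns of a finite row have limiting speeds, which form a comb. His induction cuts the row in two at a permanent hole or peak, and this is not possible on a plane. Limiting speeds are also studied for urns on finite and infinite graphs \cite{bbcl,ch}, where the rates depend smoothly on the contents.

Here we prove $\beta=1$ for arbitrarily weak repulsion in the model of Ref.~\cite{mm}, in any dimension and on finite and infinite substrates. We also find the order of the amplitude and of the crossover time, and describe the final morphology. Two ideas are borrowed. The logarithm of a local partition function serves as a potential, as in the theory of stochastic fictitious play \cite{hs}. A bounded, translation-invariant density limits the number of local changes, as in zero-temperature spin dynamics \cite{ns}. In our case deposition noise can move the potential in the wrong direction, and the main task is to control this loss.

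\section{Model}

The substrate is a $d$-dimensional periodic lattice of side $L\ge3$, or $\Z^d$ if $L=\infty$. Ref.~\cite{mm} has $d=2$. Column $x$ has integer height $h_x(t)$, with $h_x(0)=0$. Particles arrive at each site according to independent Poisson processes of rate one, so $t$ is the mean film thickness. We write $x\sim y$ for nearest neighbors, $e_i$ for the unit vectors, and $\Gamma=\{0\}\cup\{y:y\sim0\}$.

Let $n_x$ be the number of neighbors higher than $x$. Let $\tau_x$ be the number of neighbors of the same height as $x$; we call such pairs \emph{ties}. Put
\[
\omega_{xy}=\sgn(h_x-h_y),\qquad m_x=\sum_{y\sim x}\omega_{xy}=2d-2n_x-\tau_x,\qquad f_x=m_x+\tau_x .
\]
A particle on top of column $x$ has $n_x$ lateral neighbors. In the layer below it has $1+n_x+\tau_x$ nearest and next-nearest neighbors. In units of $kT$ its energy is $Jn_x+S(1+n_x+\tau_x)=\mathrm{const}-U_x$, where
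\begin{equation}
U_x=\frac K2m_x+\theta\tau_x,\qquad K=J+S,\qquad\theta=\frac{J-S}2 .
\end{equation}
As in Ref.~\cite{mm}, $S\le0$, and a jump costs an additional energy $V\in[0,\infty)$.

Set $\varepsilon=e^{-V}$. Let $q$ be the symmetric stochastic matrix with $q(x,x)=1/(1+2d\varepsilon)$ and $q(x,y)=\varepsilon/(1+2d\varepsilon)$ for $y\sim x$. A new particle instantly makes $\ell=L_{\rm dif}\ge1$ steps with probabilities
\begin{equation}
P(x,y)=\frac{q(x,y)e^{U_y}}{\sum_zq(x,z)e^{U_z}},
\end{equation}
and then sticks. Column $x$ therefore grows at the rate $r_x=\sum_yP^\ell(y,x)$.

This rate depends only on $m$ and $\tau$ within distance $\ell+1$ of $x$. It lies in a finite set $\mathcal R\subset(0,(2d+1)^\ell]$ that does not depend on $L$, as one sees by extending a finite surface periodically. The usual graphical construction thus defines the process on $\Z^d$.

Any antisymmetric function $\omega$ on oriented edges with values in $\{-1,0,1\}$ will be called a \emph{pattern}. It determines $m$, $\tau$, $f$ and $r$, whether or not it comes from a surface. A random pattern is \emph{stationary} if its law is invariant under lattice translations. In that case $\E m_0=0$ and $\E r_0=1$. The staircase pattern $\omega^*$, given by $\omega^*_{x+e_i,x}=1$, has $m=\tau=0$ and $r=1$.

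The width is defined by $\sigma^2=\E[\langle h^2\rangle-\langle h\rangle^2]$, where $\langle\cdot\rangle$ is the spatial average, and by $\sigma^2=\Var h_0$ for $L=\infty$. We measure the step height by $F(t)=\sum_{i=1}^d\E|h_{e_i}(t)-h_0(t)|$. A particle added at $x$ changes the sum of the adjacent step heights by $f_x$. Hence
\begin{equation}\label{F}
\dot F=\E[r_0f_0],\qquad \frac{F(t)}{2d}\le\sigma(t)\le\|h_0(t)-t\|_2 .
\end{equation}

Finally, $M_x(t)=h_x(t)-\int_0^tr_x\,du$ is a martingale with $\E M_x(t)^2=t$. Its quadratic variation is dominated by a Poisson process. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{mom}
\E\big[(M_x(t)-M_x(s))^{2k}\,\big|\,\mathcal F_s\big]\le C_{k,d,\ell}\,(t-s)^k\qquad(t-s\ge1),
\end{equation}
where $\mathcal F_s$ is the history up to time $s$.

\section{Results of Analysis}

In the Family--Vicsek picture \cite{fv}, the width grows as $t^\beta$ and the lateral correlation length as $t^{1/z}$, until that length reaches $L$ and the width saturates. We show that repulsive growth behaves differently in each of the following regimes.
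\begin{itemize}
\item[(A)] One-step relaxation: $\ell=1$, any $V$, and $2d|S|<1-e^{-d(J-S)}$.
\item[(B)] Weak coupling: any $\ell$ and $V$, with $J+S>0$ and $|J|+|S|\le\delta(d,\ell,V)$.
\item[(C)] High barrier: any $\ell$, any $J$ and $S$ with $J+S>0$, and $V\ge V_0(d,\ell,J,S)$.
\end{itemize}
The constants $\delta>0$ and $V_0<\infty$ are fixed in Section~\ref{range}. For $S=0$, condition (A) says just that $\ell=1$ and $J>0$. It thus covers every repulsive coupling in the setting where Ref.~\cite{mm} measured $\beta$.

\begin{theorem}\label{t1}
In regimes (A)--(C) there are constants $c,C>0$ such that $ct\le\sigma(t)\le Ct$ for all $t\ge1$ and $3\le L\le\infty$. If $S=0$ and (A) or (B) holds, then
\begin{equation}\label{width}
c\big(\sqrt t+\min(J,1)\,t\big)\le\sigma(t)\le C\big(\sqrt t+\min(J,1)\,t\big),
\end{equation}
with constants depending only on $d$, $\ell$ and $V$. The step height $F(t)$ obeys bounds of the same form.
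\end{theorem}

\begin{theorem}\label{t2}
In regimes (A)--(C), the expected number of changes of $\omega_{xy}(t)$ over $0\le t<\infty$ is bounded uniformly in $3\le L\le\infty$. Almost surely all the speeds $v_x=\lim_{t\to\infty}h_x(t)/t$ exist, and
\begin{equation}\label{speeds}
v_x\ne v_y\quad\text{for }x\sim y,\qquad v_x=r_x(v)\in\mathcal R ,
\end{equation}
where $r(v)$ is computed from the pattern of $v$. Moreover,
\begin{equation}\label{amp}
\lim_{t\to\infty}\sigma(t)/t=(\Var v_0)^{1/2}\ge\Delta/2,
\end{equation}
where $\Delta$ is the smallest distance between distinct elements of $\mathcal R$.
\end{theorem}

\subsection{Surface roughness}

Both theorems rest on one inequality that compares two patterns. Primes denote quantities computed from the second pattern. Constants $c,C>0$ may change from line to line, and they do not depend on $L$ before Section~\ref{edge}.

\begin{lemma}\label{lem}
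In regimes (A)--(C) there are a constant $\gamma>0$ and a function $\psi$ of the pattern on finitely many edges, both independent of $L$, such that $\psi(\omega^*)=0$ and
\begin{equation}\label{H}
\E[\psi'-\psi]\ge\E[r_0(m_0'-f_0)]+\gamma\big[\Prob(m_0\ne m_0')+\Prob(\tau_0\ne0)+\Prob(\tau_0'\ne0)\big]
\end{equation}
for every jointly stationary pair $(\omega,\omega')$. If $S=0$ and (A) or (B) holds, then also
\begin{equation}\label{H2}
\E\psi\ge c\big[\kappa\,\Prob(m_0\ne0)+\Prob(\tau_0\ne0)\big],
\end{equation}
where $\kappa=\min(J,1)$ and $c$ depends only on $d$, $\ell$ and $V$.
\end{lemma}

The proof uses the fact that $\xi=m'-m$ is an integer-valued divergence. Extend the patterns periodically if $L<\infty$, and take a cube of side $a=4d+1$ containing the origin. The sum of $\xi$ over the cube equals the sum of $\omega'-\omega$ over the outgoing edges. Its modulus is thus at most $4da^{d-1}<a^d$, so $\xi$ cannot be a nonzero constant on the cube. Stationarity and a union bound give
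\begin{equation}\label{poin}
\Prob(m_0\ne m_0')\le(4d+1)^d\,\Prob(\xi\text{ is not constant on }\Gamma).
\end{equation}

\subsubsection{One-step relaxation}

We first prove Lemma~\ref{lem} in regime (A). There $\theta>0$ and $|S|<(1-e^{-2d\theta})/2d<\theta$, so $K=2(\theta-|S|)>0$.

Consider the probability distributions $\pi(z)=P(0,z)$ and $Q(z)\propto q(0,z)e^{Km_z/2}$ on $\Gamma$. Write $\pi[\cdot]$ for the average over $\pi$, and $H(\pi|Q)=\pi[\log(\pi/Q)]$ for the relative entropy. Define
\[
\phi=\frac2K\log\sum_zq(0,z)e^{Km_z/2},\qquad g=\pi[\tau]-\frac2KH(\pi|Q),\qquad\psi=\phi+\frac g2 .
\]
Since $\pi\propto Qe^{\theta\tau}$, we have $H(\pi|Q)=\theta\pi[\tau]+\log\pi[e^{-\theta\tau}]$. Using $-\log x\ge1-x$ and the concavity of $1-e^{-\theta\tau}$ on $[0,2d]$, we get
\[
\frac K2g=S\pi[\tau]-\log\pi[e^{-\theta\tau}]\ge\Big(\frac{1-e^{-2d\theta}}{2d}-|S|\Big)\pi[\tau].
\]
So $g>0$ unless $\tau$ vanishes on $\Gamma$. If it does vanish, then $g=0$ and $\pi=Q$.

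The definitions give $\frac2K[H(\pi|Q')-H(\pi|Q)]=\phi'-\phi-\pi[m'-m]$. Equivalently,
\begin{equation}\label{id}
\psi'-\psi=\pi[m'-f]+\Big\{\frac{g+g'}2+\frac2KH(\pi|Q')\Big\}.
\end{equation}
The term in braces is nonnegative. It can vanish only if $\tau=\tau'=0$ on $\Gamma$ and $\xi$ is constant on $\Gamma$. It takes finitely many values, so in all other cases it is bounded below by a positive constant. Stationarity gives
\[
\E\sum_zP(0,z)(m'_z-f_z)=\E[r_0(m'_0-f_0)].
\]
Taking expectations in \eqref{id} and applying \eqref{poin} proves \eqref{H}.

Now let $S=0$. The difference $\phi-(qm)_0$ is nonnegative and nondecreasing in $J$. Suppose $m$ is not constant on $\Gamma$. The second derivative of $\log\sum_zq(0,z)e^{Jm_z/2}$ in $J$ is a variance, and it is bounded below for $0\le J\le1$. Hence $\phi-(qm)_0\ge c\kappa$ for all $J>0$. By \eqref{poin} with $\omega'=\omega^*$, this gives $\E\phi\ge c\kappa\Prob(m_0\ne0)$. Also $\pi(z)\propto q(0,z)e^{Jf_z/2}$, and therefore
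\[
\phi+g=\frac2J\log\sum_zq(0,z)e^{Jf_z/2}\ge(qf)_0 .
\]
Thus $\E[\phi+g]\ge\E\tau_0$. The average of these two bounds gives \eqref{H2}.\qed

\subsubsection{Diffusion range and diffusion barrier}\label{range}

In regimes (B) and (C) we approximate $r$ by a rate $r^\circ$ that depends on $m$ only. We shall find a local function $\phi(m)$ with $\phi(0)=0$ such that
\begin{align}
\E[\phi'-\phi-r_0^\circ\xi_0]&\ge\gamma_0\Prob(\xi_0\ne0),\label{conv}\\
|r_0-r_0^\circ|&\le\delta_1+\delta_2\chi_0 .\label{err}
\end{align}
Here $\chi_0$ is the indicator that $\tau\ne0$ somewhere within distance $\ell+1$ of the origin.

\emph{Weak coupling.} We have $P(x,y)=q(x,y)[1+U_y-(qU)_x]+O(|U|^2)$, where $|U|$ is the maximum over the sites involved. The column sums of the first-order term form the vector $(1-q^2)U$. Consequently
\begin{equation}\label{lin}
r=1+BU+O(|U|^2),\qquad B=\sum_{k=0}^{\ell-1}q^k(1-q^2)=(1+q)(1-q^\ell).
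\end{equation}
Take $r^\circ=1+\frac K2Bm$ and $\phi=\frac K4m_0(Bm)_0$. Then \eqref{err} holds with $\delta_1=CK^2$ and $\delta_2=C(|J|+|S|)$.

The spectrum of $q$ lies in $[\frac{1-2d\varepsilon}{1+2d\varepsilon},1]\subset(-1,1]$, so $B\ge c(1-q)$. Since $\E\xi_0=0$, the left side of \eqref{conv} equals
\[
\frac K4\E[\xi_0(B\xi)_0]\ge cK\sum_{y\sim0}\E(\xi_y-\xi_0)^2 ,
\]
where we used the spectral representation of the stationary field $\xi$. By \eqref{poin}, we obtain \eqref{conv} with $\gamma_0=cK$. All these constants depend only on $d$, $\ell$ and $V$.

\emph{High barrier.} Fix $J$, $S$ and $\ell$. For $y\sim x$ we have $P(x,y)=\varepsilon e^{U_y-U_x}+O(\varepsilon^2)$, so
\[
r_x=1+2\ell\varepsilon\sum_{y\sim x}\sinh(U_x-U_y)+O(\varepsilon^2).
\]
Take
\[
r_0^\circ=1+2\ell\varepsilon\sum_{y\sim0}\sinh\frac{K(m_0-m_y)}2,\qquad
\phi=\frac{2\ell\varepsilon}K\sum_{y\sim0}\Big[\cosh\frac{K(m_0-m_y)}2-1\Big].
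\]
Then \eqref{err} holds with $\delta_1=C\varepsilon^2$ and $\delta_2=C\varepsilon$. By stationarity and $\cosh''\ge1$, the left side of \eqref{conv} is at least $\frac{\ell\varepsilon K}4\sum_{y\sim0}\E(\xi_y-\xi_0)^2$. So \eqref{conv} holds with $\gamma_0=c\varepsilon$.

\emph{Completion of the proof.} In both cases put $\psi=\phi+\tau_0/4$. Since $|\xi_0|\le4d$ and $\xi_0=m_0'-f_0+\tau_0$, inequalities \eqref{conv} and \eqref{err} give
\begin{align*}
\E[\psi'-\psi]\ge{}&\E[r_0(m_0'-f_0)]+(\gamma_0-4d\delta_1)\Prob(\xi_0\ne0)\\
&+\E[(r_0-\tfrac14)\tau_0]-C\delta_2\Prob(\tau_0\ne0)+\tfrac14\E\tau_0' .
\end{align*}
Choose $\delta$ small in (B), or $V_0$ large in (C), so that $r_0\ge1/2$, $4d\delta_1\le\gamma_0/2$ and $C\delta_2\le1/8$. This proves \eqref{H}. In regime (B), taking the staircase as the first pattern in \eqref{conv} gives $\E\phi\ge cK\Prob(m_0\ne0)$, and \eqref{H2} follows.\qed

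\subsubsection{Growth of rough surfaces}

We now apply the lemma to the film at two different times. Put
\[
\Psi(t)=\E\psi(\omega(t)),\qquad p(t)=\Prob(\tau_0(t)\ne0),\qquad\rho(s,t)=\Prob(m_0(s)\ne m_0(t)).
\]
Summation by parts gives
\[
\E[h_0(s)m_0(t)]=\sum_{i=1}^d\E\big[(h_0(s)-h_{e_i}(s))\,\omega_{0e_i}(t)\big]\le F(s),
\]
with equality for $s=t$. For $s<t$ write $X=M_0(t)-M_0(s)$. Then
\[
\int_s^t\E[r_0(u)m_0(t)]\,du\ge F(t)-F(s)-\E[Xm_0(t)].
\]
Use \eqref{H} with $\omega=\omega(u)$ and $\omega'=\omega(t)$, and integrate over $u\in[s,t]$. The increments of $F$ cancel by \eqref{F}. Since $\E[Xm_0(s)]=0$, we obtain
\begin{equation}\label{key}
\int_s^t[\Psi(t)-\Psi(u)]\,du\ge-\E\big[X(m_0(t)-m_0(s))\big]+\gamma\int_s^t\rho(u,t)\,du+\gamma(t-s)p(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
For \eqref{width} let $\kappa=\min(J,1)$, and keep all constants independent of $J$. For the first assertion let $\kappa=1$, and let the constants depend on all parameters except $L$. Inequality \eqref{H2} holds in this case too, by \eqref{H} with the staircase as the first pattern.

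In both cases $|r_0-1|\le C\kappa$. The upper bound $\sigma\le\sqrt t+C\kappa t$ then follows from \eqref{F}. Moreover $r_0=1$ unless $m$ or $\tau$ is nonzero nearby, so \eqref{H2} gives $\E|r_0-1|\le C\Psi$.

Taking $\omega'=\omega^*$ in \eqref{H} shows that $\Psi\le\dot F$. On the other hand, $\dot F=\E[(r_0-1)f_0]+\E\tau_0\le C\Psi$. With $A(t)=\int_0^t\Psi\,du$ we therefore have
\[
A\le F\le CA .
\]
By \eqref{F}, it remains to show that $A(t)\ge c(\sqrt t+\kappa t)$ for $t\ge1$.

The martingale $M_0-M_{e_1}$ has variance $2t$, and its fourth moment is at most $Ct^2$ by \eqref{mom}. H\"older's inequality gives $\E|M_0-M_{e_1}|\ge c\sqrt t$. This expectation is also at most $F(t)+2\int_0^t\E|r_0-1|\,du\le CA(t)$. Hence
\begin{equation}\label{seed}
A(t)\ge c\sqrt t\qquad(t\ge1).
\end{equation}

Next take $s=0$ in \eqref{key} and drop the last two terms. By the Cauchy--Schwarz inequality and \eqref{H2},
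\[
t\dot A-A\ge-2d\sqrt{t\,\Prob(m_0(t)\ne0)}\ge-b\sqrt{t\dot A},\qquad b=C\kappa^{-1/2}.
\]
Whether or not $t\dot A\ge A$, this implies $t\dot A\ge A-b\sqrt A$. That is,
\[
\frac{d}{dt}\,\frac{\sqrt{A(t)}-b}{\sqrt t}\ge0 .
\]
By \eqref{seed} we can choose $t_0=C'\kappa^{-2}\ge1$ with $A(t_0)\ge4b^2$. For $t\ge t_0$ it follows that $A(t)\ge b^2t/t_0=c\kappa t$. For $1\le t\le t_0$ we have $\kappa t\le\sqrt{C't}$. Together with \eqref{seed}, this proves the lower bound.
\end{proof}

For weak repulsion the crossover from random deposition to linear roughening thus occurs at a thickness of order $J^{-2}$. A finite barrier can delay it but cannot prevent it. For example, at $V=10$ and $J=0.5$ Ref.~\cite{mm} reports $\sigma=3.17$ after ten layers, close to the random deposition value $\sqrt{10}$. By Theorem~\ref{t1} this agreement is transient.

\subsubsection{Surface profile dynamics}

\begin{proof}[Proof of Theorem \ref{t2}]
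We show that $I(N)=\int_0^Np(t)\,dt$ is bounded uniformly in $N$ and $L$.

\emph{Step 1: changes of the pattern.} Heights jump by one unit, one at a time. Each change of $\omega_{xy}$ therefore creates or destroys a tie. The two events alternate, starting with a destruction, and destructions occur at a bounded rate. Hence
\begin{equation}\label{changes}
\E\,\#\{\text{changes of }\omega_{xy}\text{ in }[0,N]\}\le CI(N).
\end{equation}

\emph{Step 2: time spent at a given step height.} For $y\sim0$ let $D_y=|h_0-h_y|$. We claim that for all integers $j\ge0$,
\begin{equation}\label{occ}
\int_0^N\Prob(D_y(t)=j)\,dt\le C(j+1)(1+I(N)).
\end{equation}
This is clear for $j=0$. For $j\ge1$, cut the time axis at each change of the pattern on the finitely many edges that determine $r_0$ and $r_y$, the edge $0y$ included. The cuts are stopping times. By \eqref{changes}, the expected number of intervals that begin before $N$ is at most $1+CI(N)$.

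If $D_y=0$ at the start of an interval, it stays zero throughout. Otherwise it moves as a nearest-neighbor walk with two constant rates, $\alpha_+\ge\alpha_-\ge\min\mathcal R$, and the interval ends no later than its first visit to zero. By the gambler's ruin formula, such a walk started at $j$ spends an expected time
\[
\frac1{\alpha_+}\sum_{k=0}^{j-1}\Big(\frac{\alpha_-}{\alpha_+}\Big)^k\le Cj
\]
at $j$ before hitting zero, whichever way it drifts. Other starting points give no more. Summing over the intervals proves \eqref{occ}.

\emph{Step 3: the noise term.} Let $T\ge1$, $s=t-T\ge0$ and $\lambda=\gamma/8d$. Let $G$ be the event $m_0(t)\ne m_0(s)$. Then
\begin{equation}\label{split}
\E\big[X(m_0(t)-m_0(s))\big]\le4d\lambda T\rho(s,t)+4d\,\E\big[|X|\mathbf 1_{|X|>\lambda T}\mathbf 1_G\big].
\end{equation}
By \eqref{mom} with $k=6$,
\[
\E[X^2\mathbf 1_{|X|>\lambda T}\mid\mathcal F_s]\le\frac{CT^6}{(\lambda T)^{10}}\le CT^{-4}.
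\]
On $G$, at least $\min_{y\sim0}D_y(s)$ particles stick to $\Gamma$ during $(s,t]$. Given $\mathcal F_s$, their number is dominated by a Poisson variable of mean $CT$. The exponential Markov inequality with parameter $1/T$ gives
\[
\Prob(G\mid\mathcal F_s)\le C\sum_{y\sim0}e^{-D_y(s)/T}.
\]
By the conditional Cauchy--Schwarz inequality, the last term of \eqref{split} is at most $CT^{-2}\sum_{y\sim0}\E e^{-D_y(s)/2T}$. By \eqref{occ}, its integral over $t\in[T,N]$ is at most
\begin{equation}\label{tail}
CT^{-2}\sum_{j\ge0}(j+1)e^{-j/2T}\,(1+I(N))\le C_1(1+I(N)).
\end{equation}
The constant $C_1$ does not depend on $T$, $N$ or $L$.

\emph{Step 4: the balance.} For $N\ge T$, let $R$ be the integral of $\rho(u,t)$ over the band $0\le u\le t\le N$, $t-u\le T$. Since $\rho(t-T,t)\le\rho(t-T,u)+\rho(u,t)$ and $\rho\le1$,
\[
T\int_T^N\rho(t-T,t)\,dt\le2R,\qquad\int_T^N\!\!\int_{t-T}^t\rho(u,t)\,du\,dt\ge R-\frac{T^2}2 .
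\]
Integrate \eqref{key}, with $s=t-T$, over $t\in[T,N]$. The left side telescopes:
\[
\int_0^T\!\!\int_T^N[\Psi(t)-\Psi(t-a)]\,dt\,da\le\int_0^T2a\|\psi\|_\infty\,da=\|\psi\|_\infty T^2 .
\]
With \eqref{split} and \eqref{tail} we obtain
\[
\|\psi\|_\infty T^2\ge-8d\lambda R-C_1(1+I(N))+\gamma\Big(R-\frac{T^2}2\Big)+\gamma T\,(I(N)-T).
\]
The terms in $R$ cancel by the choice of $\lambda$. Fixing $T=1+C_1/\gamma$ leaves
\[
\gamma I(N)\le C_1+(\|\psi\|_\infty+2\gamma)T^2 .
\]
By \eqref{changes}, this proves the first assertion.

\emph{Step 5: the speeds.} Almost surely each $r_x(t)$ is eventually equal to a constant $v_x\in\mathcal R$. The strong law for martingales gives $M_x(t)/t\to0$, so $h_x(t)/t\to v_x$.

Let $x\sim y$. A martingale with bounded jumps almost surely either converges or is unbounded in both directions. The martingale $M_x-M_y$ makes infinitely many unit jumps, so it is unbounded in both directions. On the event $v_x=v_y$ it eventually differs from $h_x-h_y$ by a constant, and $\omega_{xy}$ would change infinitely often. Hence $v_x\ne v_y$ almost surely. The final pattern is therefore that of $v$, which proves \eqref{speeds}.

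The rates are bounded and $\E M_x(t)^2=t$, so $h_x(t)/t\to v_x$ also in mean square. On a finite lattice $\langle v\rangle=1$. Thus $\sigma(t)^2/t^2\to\Var v_0$ for every $L$. Finally $\Delta\le\|v_0-v_{e_1}\|_2\le2(\Var v_0)^{1/2}$, which gives \eqref{amp}.
\end{proof}

Theorem~\ref{t2} excludes coarsening. For $L=\infty$, mean-square convergence gives
\[
\frac{\operatorname{Cov}(h_0(t),h_x(t))}{\sigma(t)^2}\longrightarrow\frac{\operatorname{Cov}(v_0,v_x)}{\Var v_0}\qquad\text{uniformly in }x .
\]
The field $v$ is a translation-covariant function of the independent, identically distributed inputs at the sites. It is therefore mixing, and the limit tends to zero as $|x|\to\infty$. The distance at which the height correlation falls below any fixed positive level thus stays bounded as $t\to\infty$. This differs from the mounds of Ref.~\cite{rk}, whose lateral size grows as a power of time.

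\subsubsection{Step-edge energy}\label{edge}

On a finite substrate the restriction on $S$ can be removed.

\begin{theorem}\label{t3}
Let $L<\infty$, $\ell=1$ and $J+S>0$. Then almost surely the pattern changes only finitely often, and \eqref{speeds} and \eqref{amp} hold. The same is true for $\ell\ge2$ if (B) or (C) holds with $(J,S)$ replaced by $(J+S,0)$.
\end{theorem}

\begin{proof}
Without ties, the rates depend on $J$ and $S$ only through $K$. Take $\psi$ from Lemma~\ref{lem} for the couplings $(K,0)$, and let $\Theta(\omega)$ be the sum of $\psi$ over all $L^d$ shifts of $\omega$. Apply \eqref{H} to a uniformly random shift of two patterns without ties. This gives
\begin{equation}\label{fin}
\Theta(\omega')-\Theta(\omega)>\sum_xr_x(m'_x-m_x)\qquad\text{if }m'\ne m .
\end{equation}

Start from any surface $h$. Choose a ranking $k_x\in\{1,\dots,L^d\}$ of the sites that agrees with all strict inequalities between adjacent heights, and let $\omega$ be its pattern. Fix an integer $a\ge1$. With probability at least some $\eta>0$, independent of $h$ and $k$, the next particles add exactly $ak_x$ to each column $x$. The surface then has pattern $\omega$, and all its steps are at least $a$.

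Until the next tie, the columns follow independent Poisson processes with rates $r_x(\omega)$. Call an edge \emph{widening} if its higher end has the strictly larger rate. Choose $a$ so large that, for every $\omega$, with probability at least $1/2$ these Poisson processes never close a widening edge.

On this event either no further tie occurs, or the first tie arises when a column $x$ catches up with a nonempty set $Y$ of its neighbors, and $r_x\ge r_y$ for all $y\in Y$. In the second case let $\omega'$ be $\omega$ with the edges between $x$ and $Y$ reversed. It is the pattern of the new surface with column $x$ raised by $1/2$, so it comes from an admissible ranking of that surface. We have $m'\ne m$ and
\[
\sum_zr_z(m'_z-m_z)=2\sum_{y\in Y}(r_x-r_y)\ge0 .
\]
Hence $\Theta(\omega')>\Theta(\omega)$ by \eqref{fin}, and we repeat the procedure with $\omega'$.

There are at most $n=2^{dL^d}$ patterns without ties, so at most $n$ rounds are needed. From any surface, the pattern therefore eventually freezes with probability at least $(\eta/2)^n$. By the Markov property and L\'evy's zero--one law, it freezes almost surely. Step 5 above then applies unchanged.
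\end{proof}

\subsubsection{Saturation}

The condition $J+S>0$ cannot be replaced by $J>0$.

\begin{theorem}\label{t4}
Fix $L<\infty$, $d$, $\ell$ and $V$. If $|J|+|S|$ is small enough and $J+S<0$, then $h-\langle h\rangle$ is positive recurrent and $\sigma(t)$ has a finite limit.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the generator, let $\zeta=|J|+|S|$, and let $\chi$ indicate that there is a tie somewhere. The matrix $B$ in \eqref{lin} is positive definite on functions of zero mean. With $\tilde h=h-\langle h\rangle$, put
\[
\|h\|^2=(\tilde h,B^{-1}\tilde h),\qquad\Phi(h)=\sum_{\text{edges }xy}|h_x-h_y|=(\tilde h,m).
\]
Then $\|\cdot\|$ and $\Phi$ are equivalent norms of $\tilde h$.

By \eqref{lin}, $r-1=\frac K2Bm+O(K^2+\zeta\chi)$, and $r\ge1/2$ for small $\zeta$. Hence
\[
\mathcal L\|h\|^2\le K\Phi+C\|h\|(K^2+\zeta\chi)+C .
\]
For $\tilde h\ne0$ it follows that
\begin{align*}
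\mathcal L\|h\|&\le\frac{\mathcal L\|h\|^2}{2\|h\|}\le-c|K|+C(K^2+\zeta\chi)+\frac C{\|h\|},\\
\mathcal L\Phi&=\sum_x(r_x-1)m_x+\sum_xr_x\tau_x\ge\chi-C(|K|+\zeta\chi).
\end{align*}
Let $W=\|h\|-\eta\Phi$. Choose first $\eta>0$ small, and then $\zeta$ small compared with $\eta$. Then $W\ge\|h\|/2$, and $\mathcal LW\le-c|K|/2$ outside a finite set of states.

The jumps of $W$ and the total jump rate are bounded. For small $a>0$ we therefore have $\mathcal Le^{aW}\le-c'e^{aW}+C'$, with constants that may depend on $K$. The chain $\tilde h$ is irreducible, since raising all columns except $x$ is equivalent to lowering $x$. Foster's criterion gives positive recurrence. The same inequality bounds $\E e^{aW}$ uniformly in time, so $\sigma(t)$ converges to its finite stationary value.
\end{proof}

\section{Conclusions}

In the setting where Ref.~\cite{mm} measured its exponents, $\beta=1$ is exact for every $J>0$, however small. The width is of order $\sqrt t+\min(J,1)\,t$ on substrates of every size and dimension. The roughness lies at the scale of a single lattice spacing: adjacent columns settle into a permanent order and then separate at a constant speed.

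With the step-edge term present, the relevant coupling is $J+S$. On each finite substrate, for sufficiently weak couplings, the line $J+S=0$ separates saturation from linear roughening. In particular, the step-edge term can stabilize a film whose lateral bonds are repulsive.

We have not determined the growth exponent for attractive bonds, so the estimate $\beta\approx0.22$ of Ref.~\cite{mm} is neither confirmed nor refuted here. Freezing on the infinite substrate for $J+S>0$ outside regimes (A)--(C) also remains open.

\end{document}
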